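\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{stmaryrd}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\Hau}{\mathcal H}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dd}{\,d}
\newcommand{\bracket}[1]{\llbracket #1\rrbracket_2}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[White's cone by a Crofton formula]{White's cone is area-minimising by a Crofton formula}
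\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q05, 49Q15, 53C65}
\keywords{area-minimising cone, flat chains modulo two, M\"obius band, Crofton formula, helicoid}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Guaraco and Parise that White's cone $C=\{(z,w)\in\C^2:z^2\overline w\in\R_{\geq0}\}$ minimises mass modulo two. Each of the maps $(z,w)\mapsto(z-\lambda w,|w|)$, $\lambda\in\C$, is one-to-one on $C$ over almost every point of a half-space. The Fubini--Study average of their Jacobians is at most one on every hyperplane, and equals one on the tangent hyperplanes of $C$. The theorem then follows from the area formula. The same computation gives uniqueness of the minimiser, and reproves Ros's theorem on the nonorientable helicoid, on which the earlier proof depends.
\end{abstract}

\maketitle

\section{Introduction}

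An oriented mass-minimising hypersurface with smooth boundary is regular along that boundary, by the work of Hardt and Simon \cite{HS}. White observed that this fails modulo two in $\R^4$, and proposed an explicit model for the singularity.

\begin{conjecture}[White {\cite[Conjecture~10.5]{White}}]
Let $\Sigma\subset\Sph^3\subset\C^2$ be the M\"obius band defined by $z^2\overline w\in\R_{\geq0}$. Then the cone over $\Sigma$ minimises mass modulo two.
\end{conjecture}

The conjecture was proved by Guaraco and Parise \cite{GP}, and theirs is the only earlier proof known to us. They cut the cone by the cylinders $|w|=\sigma$, recognise the slices as nonorientable helicoids in $\R^2\times\Sph^1$, and invoke Ros's theorem that these minimise area \cite[Theorem~13]{Ros}. The difficulty lies in that theorem. Ros obtains the helicoid as a limit of homological minimisers in closed flat three-manifolds. His argument needs existence and regularity theory, a curvature estimate for one-sided stable surfaces, and a classification of the complete ones.

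Here we compare the cone directly with an arbitrary competitor, by counting intersections with an explicit family of circles. From geometric measure theory we use only the area formula and the basic properties of pushforwards. Ros's theorem becomes a by-product.

Proving minimality by counting intersections is a classical idea. The model is the Crofton-formula proof that real projective subspaces minimise volume, a result going back to Berger and Fomenko; see \cite{Berger}, and L\^e \cite{Le} for a general framework. Morgan \cite{Morgan84,Morgan87} used projections to prove minimality of unoriented surfaces in Euclidean space. Building on his work, Liu \cite{Liu} recently averaged orthogonal projections to treat the Veronese cone, and Cui, Jiao and Zhu \cite{CJZ} applied Liu's criterion to determinantal cones. We follow the same scheme with nonlinear maps. From \cite{GP} we take the function $|w|$ and the observation that its gradient is tangent to the cone. Our contribution is the family of circles, together with the measure on it that makes the count sharp.

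\section{Organisation and main results}

Throughout, $B_R$ is the open ball of radius $R$ about the origin of $\C^2=\R^4$, and
\[
 C=\{(z,w):z^2\overline w\in\R_{\geq0}\},\qquad
 P=\{w=0\},\qquad p(z,w)=|w|,\qquad
 \mathbf C_R=\bracket{C\cap B_R}.
\]
Theorem~\ref{thm:main}, which is the main theorem of \cite{GP}, asserts that no compactly supported rectifiable chain modulo two with boundary $\partial\mathbf C_R$ has less mass than $\mathbf C_R$. We prove it using the Lipschitz maps and the probability measure
\begin{equation}\label{eq:maps}
 \Pi_\lambda(z,w)=(z-\lambda w,|w|)\in\C\times\R,
 \qquad
 d\mu(\lambda)=\frac{d\lambda_1\dd\lambda_2}{\pi(1+|\lambda|^2)^2},
 \qquad \lambda=\lambda_1+i\lambda_2\in\C.
\end{equation}
Away from $P$, the fibres of $\Pi_\lambda$ are round circles lying in complex lines. Almost all of them meet $C$ exactly once. By parity, a competitor meets almost every fibre at least as often as $C\cap B_R$ does. Integrated over all fibres and all $\lambda$, the number of intersections is at most the mass, with equality for the cone.

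Section~\ref{sec:cone} collects what we need about the cone and about chains. Section~\ref{sec:circles} contains the two computations, and Section~\ref{sec:proof} deduces the theorem. The rest is not needed for that proof: Section~\ref{sec:uniqueness} treats the case of equality, and Appendix~\ref{appendix:Ros} derives Ros's theorem.

\section{The cone and its competitors}\label{sec:cone}

Write a point outside $P$ as $(z,\sigma e^{2it})$, with $\sigma>0$ and $t$ determined modulo $\pi$. Then $z^2\overline w=\sigma(ze^{-it})^2$, so
\begin{equation}\label{eq:cone}
 (z,\sigma e^{2it})\in C\quad\Longleftrightarrow\quad\Imm(ze^{-it})=0.
\end{equation}
Hence $C\setminus P$ is a smooth hypersurface. As the equation does not involve $\sigma$,
\begin{equation}\label{eq:tangent}
 \nabla p=(0,w/|w|)\quad\text{is tangent to }C\setminus P.
\end{equation}
The set $C\cap B_R$ lies in the image of $[-R,R]\times[0,R]\times[0,\pi]$ under $(s,\sigma,t)\mapsto(se^{it},\sigma e^{2it})$, so it is rectifiable and has finite $\Hau^3$-measure. The plane $P$ is $\Hau^3$-null, and we disregard it in integrals with respect to $\Hau^3$.

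\subsection{Flat chains modulo two}

A rectifiable $k$-chain modulo two of finite mass in $\R^n$ has the form $\bracket{E}$, where $E$ is a countably $k$-rectifiable Borel set and $\M(\bracket{E})=\Hau^k(E)<\infty$. A chain $T$ of locally finite mass is \emph{locally mass-minimising} if
\[
 \M(T\mres W)\leq\M((T+Q)\mres W)
\]
whenever $W\Subset\R^n$ and $Q$ is a rectifiable cycle of finite mass with $\spt Q\Subset W$.

Suppose that $\bracket{E}$ has compact support and that $f:\R^n\to\R^k$ is Lipschitz. Let $J_Ef$ be the $k$-dimensional Jacobian of $f$ on the approximate tangent planes of $E$, and let $N(f,E,y)$ be the number of points of $E\cap f^{-1}(y)$. We use three standard facts; see \cite[3.2.20, 3.2.22, 4.1.30 and 4.2.26]{Federer}.
\begin{enumerate}
\item[(a)] The area formula holds: $\int_EJ_Ef\dd\Hau^k=\int_{\R^k}N(f,E,y)\dd y$.
\item[(b)] The pushforward $f_\#$ is additive and commutes with $\partial$, and $f_\#\bracket{E}$ is the chain of the set $\{y:N(f,E,y)\text{ is odd}\}$.
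\item[(c)] A compactly supported $k$-cycle in $\R^k$ is zero. (It bounds the cone over itself, and every $(k+1)$-chain in $\R^k$ vanishes.)
\end{enumerate}
They give the usual comparison by projection.

\begin{lemma}\label{lem:parity}
Let $\bracket{E}$ and $\bracket{E_0}$ be compactly supported rectifiable $k$-chains of finite mass in $\R^n$ with the same boundary. Let $f:\R^n\to\R^k$ be Lipschitz, with $N(f,E_0,y)\leq1$ for almost every $y$. Then
\[
 \int_EJ_Ef\dd\Hau^k\geq\int_{E_0}J_{E_0}f\dd\Hau^k.
\]
\end{lemma}

\begin{proof}
By (b) and (c), $f_\#\bracket{E}=f_\#\bracket{E_0}$. So for almost every $y$ the numbers $N(f,E,y)$ and $N(f,E_0,y)$, which are finite by (a), have the same parity. The second is $0$ or $1$, and therefore does not exceed the first. Integrate in $y$ and apply (a).
\end{proof}

\section{The projections along circles}\label{sec:circles}

We first count the intersections of the cone with the fibres of the maps \eqref{eq:maps}.

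\begin{lemma}\label{lem:once}
Let $\lambda,c\in\C$ and $\sigma>0$, with $c\neq\sigma\overline\lambda$. Then $\Pi_\lambda^{-1}(c,\sigma)$ contains exactly one point of $C$. In particular, $N(\Pi_\lambda,C,y)\leq1$ for almost every $y\in\C\times\R$.
\end{lemma}

\begin{proof}
The fibre consists of the points $(c+\lambda\sigma e^{2it},\sigma e^{2it})$ with $0\leq t<\pi$. By \eqref{eq:cone}, such a point lies on $C$ if and only if
\[
 0=\Imm\bigl(ce^{-it}+\lambda\sigma e^{it}\bigr)
  =\Imm\bigl((c-\sigma\overline\lambda)e^{-it}\bigr).
\]
Since $c-\sigma\overline\lambda\neq0$, this holds for exactly one $t\in[0,\pi)$. The fibres with $\sigma<0$ are empty, so the exceptional values $y$ lie in the union of a plane and a ray.
\end{proof}

Next we average the Jacobians. For $q\notin P$ and a unit vector $\nu\in\R^4$, let $J_\lambda(q,\nu)$ be the Jacobian of the restriction of $d\Pi_\lambda(q)$ to the hyperplane $\nu^\perp$. Inner products and determinants below are real.

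\begin{lemma}\label{lem:average}
For every $q\notin P$ and every unit vector $\nu\in\R^4$,
\[
 \int_\C J_\lambda(q,\nu)\dd\mu(\lambda)=\sqrt{1-\langle\nu,\nabla p(q)\rangle^2}.
\]
\end{lemma}

\begin{proof}
Let $q=(z,w)$ and $u=w/|w|$. Consider the orthonormal basis
\[
 e_1=(iu,0),\qquad e_2=(-u,0),\qquad e_3=(0,iu),\qquad e_4=(0,u)=\nabla p(q),
\]
and the vector $X_\lambda=(i\lambda u,iu)=\lambda_1e_1+\lambda_2e_2+e_3$, which is tangent to the fibre through $q$.

We have $\Pi_\lambda=\Pi_0\circ S$, where the linear shear $S(z',w')=(z'-\lambda w',w')$ has determinant one and sends $X_\lambda$ to $e_3$. The differential of $\Pi_0$ at $Sq$ annihilates $e_3$ and is an isometry on $e_3^\perp$. If $\tau_1,\tau_2,\tau_3$ is an orthonormal basis of $\nu^\perp$, it follows that
\[
 J_\lambda(q,\nu)=|\det(e_3,S\tau_1,S\tau_2,S\tau_3)|
 =|\det(X_\lambda,\tau_1,\tau_2,\tau_3)|
 =|\langle X_\lambda,\nu\rangle|.
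\]

Let $v$ be the orthogonal projection of $\nu$ onto $e_4^\perp$, and let $\Sph^2$ be the unit sphere of $e_4^\perp$. The central projection $\lambda\mapsto\omega=X_\lambda/\sqrt{1+|\lambda|^2}$ parametrises an open hemisphere $\Sph^2_+$, with area element $d\omega=(1+|\lambda|^2)^{-3/2}\dd\lambda_1\dd\lambda_2$. Therefore
\[
 \int_\C|\langle X_\lambda,\nu\rangle|\dd\mu(\lambda)
 =\frac1\pi\int_{\Sph^2_+}|\langle\omega,v\rangle|\dd\omega
 =\frac1{2\pi}\int_{\Sph^2}|\langle\omega,v\rangle|\dd\omega
 =|v|\int_0^\pi|\cos\theta|\sin\theta\dd\theta=|v|.
\]
Finally, $|v|^2=1-\langle\nu,e_4\rangle^2$.
\end{proof}

\section{Mass-minimisation of the cone}\label{sec:proof}

\begin{theorem}[Guaraco--Parise]\label{thm:main}
Let $R>0$, and let $T$ be a compactly supported rectifiable flat $3$-chain modulo two in $\R^4$ with $\partial T=\partial\mathbf C_R$. Then
\[
 \M(T)\geq\M(\mathbf C_R).
\]
Consequently, $\bracket{C}$ is locally mass-minimising modulo two.
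\end{theorem}

\begin{proof}
We may suppose that $\M(T)<\infty$. Write $T=\bracket{E}$, let $\nu$ be a measurable unit normal to $E$, and put $E_0=C\cap B_R$. By Lemma~\ref{lem:once}, we can apply Lemma~\ref{lem:parity} with $f=\Pi_\lambda$ for every $\lambda$. Together with Lemma~\ref{lem:average} and Tonelli's theorem, this gives
\begin{equation}\label{eq:comparison}
\begin{aligned}
 \M(T)\geq\int_E\sqrt{1-\langle\nu,\nabla p\rangle^2}\dd\Hau^3
 &=\int_\C\int_EJ_E\Pi_\lambda\dd\Hau^3\dd\mu(\lambda)\\
 &\geq\int_\C\int_{E_0}J_{E_0}\Pi_\lambda\dd\Hau^3\dd\mu(\lambda)
 =\M(\mathbf C_R).
\end{aligned}
\end{equation}
The last equality holds because, by \eqref{eq:tangent}, the average in Lemma~\ref{lem:average} is $1$ on every tangent hyperplane of $C\setminus P$.

Now let $W$ and $Q$ be as in the definition of local minimisation, and take a ball $B_R\supset\overline W$. Then $\M(\mathbf C_R+Q)\geq\M(\mathbf C_R)$. The complement of $W$ contributes the same finite amount to both sides, and subtracting it leaves $\M((\bracket{C}+Q)\mres W)\geq\M(\bracket{C}\mres W)$.
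\end{proof}

\begin{remark}
The circles have a projective explanation. For fixed $\sigma>0$, send $(z,\sigma e^{2it})$ to the real line spanned by $(ze^{-it},e^{it})\in\C^2$. This identifies the cylinder $\{|w|=\sigma\}$ with the complement of a line in $\R\mathrm P^3$. By \eqref{eq:cone}, the slice of $C$ becomes the part of a projective plane lying in this complement. Our circles become projective lines, since $(ce^{-it}+\lambda\sigma e^{it},e^{it})$ is a real-linear function of $e^{it}$. Lemma~\ref{lem:once} thus says that a line not contained in a plane meets it once.
\end{remark}

\section{Uniqueness of the minimiser}\label{sec:uniqueness}

\begin{proposition}
In Theorem~\ref{thm:main}, $\M(T)=\M(\mathbf C_R)$ only if $T=\mathbf C_R$.
\end{proposition}

\begin{proof}
Equality in the first step of \eqref{eq:comparison} forces the vector $(0,w)$ to be tangent to $E$ almost everywhere. By \eqref{eq:tangent}, it is then tangent almost everywhere to the symmetric difference $D$ of $E$ and $E_0$, which carries the cycle $Q=T+\mathbf C_R$.

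Let $h(t,z,w)=h_t(z,w)=(z,tw)$ for $0\leq t\leq1$. The differential of $h$ sends $\partial_t$ to $(0,w)$, and sends the tangent vector $(0,w)$ to $t(0,w)$. So the four-dimensional Jacobian of $h$ vanishes almost everywhere on $[0,1]\times D$, and $h_\#(\bracket{[0,1]}\times Q)=0$. The homotopy formula for the cycle $Q$ now reads
\[
 Q+(h_0)_\#Q=\partial h_\#\bigl(\bracket{[0,1]}\times Q\bigr)=0.
\]
The rectifiable $3$-chain $(h_0)_\#Q$ is supported in the two-dimensional plane $P$, so it is zero. Hence $Q=0$.
\end{proof}

\appendix

\section{Ros's quotient-helicoid theorem}\label{appendix:Ros}

For $a>0$, let $\overline H_a$ be the image of the helicoid $\{(se^{it},at):s,t\in\R\}$ in the flat manifold $\C\times(\R/\pi a\Z)$. Our three lemmas also prove the statement from \cite[Theorem~13]{Ros} that is used in \cite{GP}, directly for chains.

\begin{theorem}[Ros]
Let $\Omega\subset\overline H_a$ be a smooth compact domain. Every compactly supported rectifiable $2$-chain modulo two in $\C\times(\R/\pi a\Z)$ with boundary $\partial\bracket{\Omega}$ has mass at least $\Hau^2(\Omega)$.
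\end{theorem}

\begin{proof}
Put $\sigma=a/2$. As in \cite{GP}, the isometry $(z,[at])\mapsto(z,\sigma e^{2it})$ identifies the ambient manifold with the cylinder $p^{-1}(\sigma)\subset\C^2$. By \eqref{eq:cone}, it identifies $\overline H_a$ with $C\cap p^{-1}(\sigma)$. Let $f_\lambda(z,w)=z-\lambda w$. Lemma~\ref{lem:once} gives $N(f_\lambda,\Omega,c)\leq1$ for all $c\neq\sigma\overline\lambda$.

Let $V$ be a two-plane tangent to the cylinder. Since $dp$ vanishes on $V$ and $dp(\nabla p)=1$, the Jacobian of $f_\lambda$ on $V$ equals that of $\Pi_\lambda=(f_\lambda,p)$ on $V\oplus\R\nabla p$. By Lemma~\ref{lem:average}, its $\mu$-average is $1$. For a competitor $\bracket{E}$ of finite mass, Lemma~\ref{lem:parity} with $k=2$ therefore yields
\[
 \Hau^2(E)=\int_\C\int_EJ_Ef_\lambda\dd\Hau^2\dd\mu(\lambda)
 \geq\int_\C\int_\Omega J_\Omega f_\lambda\dd\Hau^2\dd\mu(\lambda)
 =\Hau^2(\Omega).\qedhere
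\]
\end{proof}

\end{document}
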